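\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{An elementary proof of Esterle's conjecture on negative powers of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ransford and Verreault recently proved Esterle's conjecture: a Hilbert space
contraction with spectrum in a closed null subset $E$ of the unit circle is
unitary if its negative powers grow slowly enough, at a rate depending only
on $E$. We give a one-page proof that uses neither functional models nor
potential theory. It consists of a telescoping sum, a smooth cutoff and the
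Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, Hilbert spaces are complex and need not be separable, a
contraction is a linear operator $T$ with $\|T\|\le1$, and $\sigma(T)$ is the
spectrum of $T$. The purpose of this note is to give a short proof of the
following statement, conjectured by Esterle \cite[Conjecture 1.3]{Ransford}.

\begin{theorem}[Esterle's conjecture]\label{thm:esterle}
To every closed set $E\subset\T$ of Lebesgue measure zero one can associate
positive numbers $u_n\to\infty$ so that every Hilbert space contraction $T$
satisfying $\sigma(T)\subset E$ and $\|T^{-n}\|=O(u_n)$ is unitary.
\end{theorem}

Countable sets, certain Cantor sets and Beurling--Carleson sets were treated
in \cite{Esterle1,Esterle2,Kellay,Zarrabi}. Ransford \cite{Ransford}, who also
surveys the subject, handled arbitrary $E$ when $I-T^*T$ has finite rank. The
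full theorem was then obtained independently by Ransford \cite{Ransford2} and
Verreault \cite{Verreault}. Both first settle a conjecture of Ransford on
operator-valued inner functions, by a removable singularity theorem in
\cite{Ransford2} and by harmonic measure estimates in \cite{Verreault}. Both
then return to $T$ along the route laid out in \cite{Ransford}. That route
requires a reduction to the completely non-unitary case, the strong convergence
of $T^{*n}$ to zero, the Sz.-Nagy--Foias model theorem, the description of the
spectrum of the model, and a lower bound for $\|T^{-n}\|$ which rests on
commutant lifting.

We replace this whole route by one identity. For an invertible contraction
$T$, the defect operator $D=(I-T^*T)^{1/2}$ satisfies
$\|Dy\|^2=\|y\|^2-\|Ty\|^2$. Taking $y=T^{-n}x$ and summing, we get
\begin{equation}\label{eq:telescope}
        \sum_{|n|\le N}\|DT^{-n}x\|^2=\|T^{-N}x\|^2-\|T^{N+1}x\|^2 .
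\end{equation}
So the hypothesis on $\|T^{-N}\|$ says that the sequence $(DT^{-n}x)$ is
almost square summable. The hypothesis on $\sigma(T)$ makes it the sequence of
Fourier coefficients of a distribution supported on $E$. A null set supports no
nonzero $L^2$ function, and all we need is that this fact has a little room to
spare.

To be precise, call a sequence $(a_n)_{n\in\Z}$ in a Hilbert space $H$ an
\emph{$E$-sequence} if there is a holomorphic function $g:\C\setminus E\to H$
such that
\begin{equation}\label{eq:expansions}
        g(z)=\sum_{n\ge0}a_nz^n\quad(|z|<1),
        \qquad
        g(z)=-\sum_{n<0}a_nz^n\quad(|z|>1).
\end{equation}

\begin{theorem}\label{thm:uniqueness}
For every closed set $E\subset\T$ of Lebesgue measure zero, there are numbers
$u_n\to\infty$ with $1\le u_n\le n$ such that every $E$-sequence satisfying
$$
        \sum_{|n|\le N}\|a_n\|^2=O(u_N^2)\qquad(N\to\infty)
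$$
has $a_0=0$.
\end{theorem}

We prove this in Section~\ref{sec:uniqueness} and deduce
Theorem~\ref{thm:esterle} in Section~\ref{sec:esterle}. Ransford's conjecture
is no longer needed for that purpose, but it too follows quickly, as we show in
Section~\ref{sec:ransford}.

\subsection*{Remark}
The closest earlier result to Theorem~\ref{thm:uniqueness} is the removable
singularity theorem \cite[Theorem 1.2]{Ransford2}, which assumes a pointwise
bound where we assume a mean-square one. Its proof, based on a suggestion of
Nazarov, also uses a smooth cutoff near $E$, there in the plane and together
with the Cauchy--Pompeiu formula. Our individual ingredients are classical. The
sum \eqref{eq:telescope} is a two-sided form of the computation that underlies
dilation and model theory \cite{SzNagyFoias}. Lemma~\ref{lem:cutoff} is the
usual link between the support of a distribution and the singularities of its
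Carleman transform. Smoothing and Cauchy--Schwarz are the standard means of
showing that a distribution with thin support cannot have a Fourier transform
that is small in mean square, as in the work of Agmon and H\"ormander (see
\cite[Section 7.1]{Hormander}). Distributions and hyperdistributions on $E$
were already used to study negative powers in
\cite{Esterle1,Esterle2,Kellay}. What we add is the observation that
\eqref{eq:telescope} allows these tools to be applied directly to $T$.

\section{Proof of Theorem \ref{thm:uniqueness}}\label{sec:uniqueness}

Let $m$ be normalized Lebesgue measure on $\T$, let $\|\cdot\|_2$ be the norm
of $L^2(m)$, and write $\widehat f(n)=\int_\T f(\zeta)\zeta^{-n}\,dm(\zeta)$.
Recall that $\sum_n|n|\,|\widehat f(n)|<\infty$ when $f\in C^\infty(\T)$.

\subsection{A cutoff identity}

\begin{lemma}\label{lem:cutoff}
Let $(a_n)$ be an $E$-sequence with $\|a_n\|=O(|n|)$ as $|n|\to\infty$. If
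$f\in C^\infty(\T)$ equals $1$ on a neighbourhood of $E$, then
$$
        a_0=\sum_{n\in\Z}\widehat f(-n)\,a_n .
$$
\end{lemma}

\begin{proof}
For $0<r<1$, the expansions \eqref{eq:expansions} give
\begin{equation}\label{eq:jump}
        g(r\zeta)-g(\zeta/r)=\sum_{n\in\Z}r^{|n|}a_n\zeta^n,
\end{equation}
uniformly in $\zeta\in\T$. Multiply by $\varphi=1-f$ and integrate:
$$
        \int_\T\varphi(\zeta)\bigl(g(r\zeta)-g(\zeta/r)\bigr)\,dm(\zeta)
        =\sum_{n\in\Z}r^{|n|}\,\widehat\varphi(-n)\,a_n .
$$
Let $r\to1$. The left side tends to $0$, because $g$ is uniformly continuous
on the compact set $\{t\zeta:\frac12\le t\le2,\ \zeta\in\supp\varphi\}$, which
misses $E$. By dominated convergence, the right side tends to
$\sum_n\widehat\varphi(-n)a_n=a_0-\sum_n\widehat f(-n)a_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniqueness}}
For each $k\ge1$, the compact null set $E$ lies in an open subset of $\T$ of
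measure at most $k^{-4}$. Take a smooth function $f_k:\T\to[0,1]$ that is
supported in this open set and equals $1$ near $E$. Then
$\|f_k\|_2\le k^{-2}$. Next take integers $0=N_0<N_1<N_2<\cdots$ such that
$$
        \sum_{|n|>N_k}|n|\,|\widehat f_k(n)|\le\frac1k\qquad(k\ge1),
$$
and define
$$
        u_n=k\qquad\text{for }N_{k-1}<n\le N_k .
$$
These choices involve only $E$. Clearly $u_n\to\infty$, and $1\le u_n\le n$
because $N_{k-1}\ge k-1$.

Now let $(a_n)$ be an $E$-sequence, and suppose that
$\sum_{|n|\le N}\|a_n\|^2\le C^2u_N^2$ for some $C>0$ and all $N\ge1$. In
particular $\|a_n\|\le Cu_{|n|}\le C|n|$ for $n\ne0$, so
Lemma~\ref{lem:cutoff} applies with $f=f_k$. We split the sum at $|n|=N_k$ and
use the Cauchy--Schwarz and Bessel inequalities on the first part:
$$
\begin{aligned}
        \|a_0\|
        &\le\|f_k\|_2\Bigl(\sum_{|n|\le N_k}\|a_n\|^2\Bigr)^{1/2}
        +C\sum_{|n|>N_k}|n|\,|\widehat f_k(-n)|\\
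        &\le\frac1{k^2}\cdot Ck+\frac Ck=\frac{2C}k .
\end{aligned}
$$
Since $k$ is arbitrary, $a_0=0$. \qed

\section{Proof of Esterle's conjecture}\label{sec:esterle}

\begin{proof}[Proof of Theorem \ref{thm:esterle}]
Take $(u_n)$ from Theorem~\ref{thm:uniqueness}, and let $T$ be a contraction
on $H$ with $\sigma(T)\subset E$ and $\|T^{-n}\|=O(u_n)$. Put
$D=(I-T^*T)^{1/2}$ and fix $x\in H$. The function $g(z)=DT(T-zI)^{-1}x$ is
holomorphic on $\C\setminus E$. Since $\|T\|\le1$ and $\|T^{-n}\|=O(n)$, we
have the Neumann series
$$
        T(T-zI)^{-1}=\sum_{n\ge0}z^nT^{-n}\quad(|z|<1),
        \qquad
        T(T-zI)^{-1}=-\sum_{n<0}z^nT^{-n}\quad(|z|>1).
$$
Hence $a_n=DT^{-n}x$ is an $E$-sequence. By \eqref{eq:telescope},
$$
        \sum_{|n|\le N}\|a_n\|^2\le\|T^{-N}x\|^2=O(u_N^2),
$$
so Theorem~\ref{thm:uniqueness} gives $Dx=a_0=0$, that is, $\|Tx\|=\|x\|$. As
$x$ was arbitrary, $T$ is an invertible isometry, and therefore unitary.
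\end{proof}

\section{Proof of Ransford's conjecture}\label{sec:ransford}

Let $F,F'$ be Hilbert spaces, and let $\C_\infty$ be the Riemann sphere.
Consider a holomorphic function $\Theta$ on $\C_\infty\setminus E$ whose values
are bounded operators from $F$ to $F'$, and are unitary on $\T\setminus E$.
The products $\Theta(z)\Theta(1/\bar z)^*$ and $\Theta(1/\bar z)^*\Theta(z)$
are holomorphic on the connected set $\C_\infty\setminus E$ and equal the
identity on $\T\setminus E$. Hence every $\Theta(z)$ is invertible, with
\begin{equation}\label{eq:reflection}
        \Theta(z)^{-1}=\Theta(1/\bar z)^* .
\end{equation}
Following \cite{Ransford}, put
$$
        \delta_n(\Theta)
        =\inf_{z\in\D}\max\bigl\{|z|^n,\|\Theta(z)^{-1}\|^{-1}\bigr\}.
$$
The next statement is \cite[Conjecture 7.1]{Ransford}, in the form established
in \cite[Theorem 3.1]{Ransford2} and \cite[Theorem 3.1]{Verreault}.

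\begin{theorem}
For every closed set $E\subset\T$ of Lebesgue measure zero, there are positive
numbers $\eps_n\to0$ such that
$\liminf_{n\to\infty}\delta_n(\Theta)/\eps_n=0$ for every nonconstant $\Theta$
as above with $\|\Theta(z)\|\le1$ on $\D$.
\end{theorem}

\begin{proof}
With $(u_n)$ from Theorem~\ref{thm:uniqueness}, set
$\eps_n=1/u_{\lceil\sqrt n\,\rceil}$. Suppose that the lower limit is not
zero. Then there is $c>0$ such that, for all large $N$,
$$
        \delta_{N^2}(\Theta)\ge c/u_N\ge c/N>e^{-N}.
$$
Let $r=e^{-1/N}$. On the circle $|z|=r$ we have $|z|^{N^2}=e^{-N}$, which
forces $\|\Theta(z)^{-1}\|\le u_N/c$. By \eqref{eq:reflection},
$\|\Theta(z)\|\le u_N/c$ on the circle $|z|=1/r$.

Fix a unit vector $x\in F$. The function $g(z)=\Theta(z)x-\Theta(\infty)x$
vanishes at infinity, so it defines an $E$-sequence $(a_n)$ through
\eqref{eq:expansions}. Parseval's identity applied to \eqref{eq:jump} yields,
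for all large $N$,
$$
        e^{-2}\sum_{|n|\le N}\|a_n\|^2
        \le\int_\T\|\Theta(r\zeta)x-\Theta(\zeta/r)x\|^2\,dm(\zeta)
        \le(1+u_N/c)^2 .
$$
By Theorem~\ref{thm:uniqueness}, $g(0)=a_0=0$. As $x$ was arbitrary,
$\Theta(0)=\Theta(\infty)$, so $\Theta(0)$ is unitary by
\eqref{eq:reflection}. Finally, since $\|\Theta(z)x\|\le1$ on $\D$, Parseval's
identity also gives $\|\Theta(0)x\|^2+\sum_{n\ge1}\|a_n\|^2\le1$, whence
$a_n=0$ for $n\ge1$. Thus $\Theta(z)x$ is constant for every $x$, a
contradiction.
\end{proof}

\end{document}
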